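\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cond}{Cond.}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{Probabilistic cellular automata with finite memory:\\
ergodicity from the spatial mixing of one invariant law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
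\maketitle

\begin{abstract}
We prove that a one-dimensional probabilistic cellular automaton with positive rates is exponentially ergodic if and only if one of its invariant measures is exponentially mixing in space. The alphabet, the neighbourhood and the memory are finite and otherwise arbitrary, and no monotonicity, reversibility or Gibbs property is assumed. The criterion covers product, Markov, hidden Markov and finitely dependent measures. For automata with memory two, we also characterize, on every finite alphabet, the kernels that preserve a horizontal zigzag Markov chain. In higher dimensions, we obtain exponential ergodicity whenever an invariant measure satisfies the approximate tensorization of entropy.
\end{abstract}

{\footnotesize\tableofcontents}
\bigskip

In a probabilistic cellular automaton (PCA), the cells of a lattice are redrawn in parallel, each from a law determined by the recent states of nearby cells. The PCA is ergodic if it converges to the same measure from every initial condition. Positive rates do not ensure this, even on the line~\cite{Gacs}. It is often much easier to find one invariant measure than to prove convergence, and we ask here which properties of that measure force the PCA to be ergodic.

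\medskip

Results of this type go back to Vasilyev~\cite{Vas}. Adapting his method, Casse and Marcovici~\cite{CM} proved that a positive-rates PCA with memory two is ergodic if it preserves a product measure on horizontal zigzags. Their rate of convergence deteriorates with the size of the window observed. Marcovici and Taati~\cite{MT} recently showed, in every dimension and for every neighbourhood, that a positive-rates PCA with an invariant Bernoulli measure is exponentially ergodic, with logarithmic mixing times. They ask whether convergence persists when the invariant measure is Gibbs~\cite[Question~1]{MT}; see~\cite{DLR} for results on shift-invariant measures.

In the opposite direction, fast convergence is known to imply spatial mixing~\cite[Prop.~2.1]{MST}. For attractive PCA, Louis~\cite{Louis} proved that exponential ergodicity is equivalent to a mixing condition on the stationary laws of the finite-volume dynamics. On the line, B\'erard~\cite{Ber} characterized exponential ergodicity by a finite-size condition on the dynamics, obtained through coupling from the past.

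\medskip

The main result of this article (Theorem~\ref{theo:main}) replaces the product hypothesis, in dimension one, by a condition on a single invariant measure that is necessary and sufficient for exponential ergodicity. It answers the question of~\cite{MT} for one-dimensional PCA and finite-range interactions. Most of the work, however, is needed for measures that are not Gibbs. A much weaker mixing condition already gives uniqueness of the invariant measure (Theorem~\ref{theo:unique}). These results are stated in Section~\ref{sec:def}, prepared in Sections~\ref{sec:erase} and~\ref{sec:ineq}, and proved in Section~\ref{sec:ergo}. Section~\ref{sec:markov} characterizes the PCA with memory two that preserve a horizontal zigzag Markov chain, a problem left open in~\cite{CM}. Section~\ref{sec:dim} extends the theorem of~\cite{MT} on PCA beyond product measures in every dimension.

\section{Definitions and statement of the results}\label{sec:def}

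\subsection{A first example}

Let $S$ be a finite alphabet with at least two symbols, and let $T(a,b,c;\cdot)$ be a probability on $S$ for each $(a,b,c)\in S^3$. In the \emph{PCA with memory two} of kernel $T$, the configuration $\eta_t$ lives on the integers that have the parity of $t$. Given the past, the values $\eta_{t+1}(i)$ are independent, with laws $T(\eta_t(i-1),\eta_{t-1}(i),\eta_t(i+1);\cdot)$.

Take $S=\{0,1\}$ and $q,u,v\in(0,1)$, and let the new symbol differ from $b$ with probability
\[
u \ \text{ if } a\neq c,\qquad vq^2\ \text{ if } a=c=b,\qquad v(1-q)^2\ \text{ if } a=c\neq b.
\]
Read $(\eta_t,\eta_{t+1})$ from left to right along the zigzag formed by the two lines. The Markov chain that changes symbol with probability $q$ at each step is invariant, by~\eqref{eq:hzmc} below. For $q\neq 1/2$ it is not a product measure, and for $u>1/2$ the dynamics is not attractive. Nevertheless, for all values of the parameters, it will follow that a window of $n$ cells reaches equilibrium in time $O(\log n)$ from any initial condition.

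\subsection{PCA with memory seen as sweeps}

The next definition allows us to treat all memories at once. Distances in $\Z^d$ refer to the sup norm, and $A^{+k}$ is the set of cells at distance at most $k$ from $A$. The length of an interval of $\Z$ is its cardinality.

\begin{definition}
Let $W_1,\dots,W_m$ be a partition of $\Z^d$, let $r\geq1$ be an integer and let $\varepsilon>0$. For each cell $i$ and each $x\in S^{\Z^d}$, let $T_i(x;\cdot)$ be a probability on $S$, bounded below by $\varepsilon$, that depends only on the restriction of $x$ to $\{i\}^{+r}$. The associated \emph{positive sweep} is the following Markov kernel $P$ on $S^{\Z^d}$: for $k=1,\dots,m$ in turn, the cells $i\in W_k$ are redrawn simultaneously and independently with laws $T_i(x;\cdot)$, where $x$ is the current configuration. We set $R=mr$.
\end{definition}

Ordinary positive-rates PCA correspond to $m=1$. For a positive-rates PCA with memory two, identify $(\eta_0,\eta_1)$ with an element of $S^\Z$. The passage to $(\eta_2,\eta_3)$ is then a positive sweep, with $W_1=2\Z$, $W_2=2\Z+1$ and $r=1$. More generally, a positive-rates PCA on $\Z$ with memory $m$ and any finite neighbourhood becomes a sweep if $\eta_{mt+k}(i)$ is stored in the cell $mi+k$, for $0\leq k<m$.

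A probability measure $\mu$ is \emph{invariant} if $\mu P=\mu$. Such a measure exists by compactness, and we do not require it to be shift-invariant. We write $X$ for the random configuration, $\nu_A$ for the law of $X_A$ under $\nu$, $\nu[f]$ for an expectation, and $\|\nu-\nu'\|_A\in[0,1]$ for the total variation distance between $\nu_A$ and $\nu'_A$.

After $t$ sweeps, the state of a cell is a function of the initial symbols and of independent random variables attached to the cells within distance $Rt$. Hence the marginal of $P^t(x,\cdot)$ on $A$ depends only on the restriction of $x$ to $A^{+Rt}$, and
\begin{equation}\label{eq:indep}
\text{under $P^t(x,\cdot)$, sets at mutual distance greater than $2Rt$ are independent.}
\end{equation}

\subsection{Mixing in time and mixing in space}

\begin{definition}
The sweep $P$ is \emph{exponentially ergodic} if there are an invariant measure $\mu$ and $C,c>0$ such that $\|\nu P^t-\mu\|_A\leq C|A|e^{-ct}$ for all initial laws $\nu$, all finite sets $A$ and all $t\geq0$.
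\end{definition}

From now on $d=1$, unless stated otherwise. We measure mixing in time by
\[
\Delta(t,n)=\sup_{x,x',I}\|P^t(x,\cdot)-P^t(x',\cdot)\|_I,
\qquad \tau(n)=\inf\{t:\Delta(t,n)\leq 1/2\},
\]
where $I$ ranges over the intervals of length at most $n$. We measure the mixing in space of a measure $\mu$ by
\[
\varphi(n,g)=\sup_{I,B,y}\|\mu(\,\cdot\mid X_B=y)-\mu\|_I,
\]
where $I$ is an interval of length at most $n$, $B$ is a finite set at distance greater than $g$ from $I$, and $\mu_B(y)>0$. The set $B$ may have cells on both sides of $I$. The quantities $\Delta$ and $\varphi$ are nondecreasing in $n$, and nonincreasing in $t$ and $g$ respectively. We consider two conditions on $\mu$.

\begin{cond}\label{cond:mix}
There is $\kappa\geq1$ such that $\varphi(n,(\log n)^\kappa)\leq 1/n$ for all large $n$.
\end{cond}

\begin{cond}\label{cond:weak}
The infimum of $g/n+\varphi(n,g)$ over the integers $n,g\geq1$ is zero.
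\end{cond}

\begin{theorem}\label{theo:main}
Let $P$ be a positive sweep on $\Z$, for instance a positive-rates PCA with memory two. The following properties are equivalent:
\begin{enumerate}[(i)]
\item $P$ is exponentially ergodic;
\item there is $\kappa'$ such that $\tau(n)\leq(\log n)^{\kappa'}$ for all large $n$;
\item for some invariant measure and some $C,c>0$, we have $\varphi(n,g)\leq Cne^{-cg}$ for all $n,g$;
\item some invariant measure satisfies Cond.~\ref{cond:mix}.
\end{enumerate}
In that case, the invariant measure is unique and $\tau(n)=O(\log n)$.
\end{theorem}

In particular, a stretched exponential bound $\varphi(n,g)\leq Cn\exp(-g^{\gamma})$, for any $\gamma>0$, improves automatically to an exponential one.

\begin{theorem}\label{theo:unique}
Let $P$ be a positive sweep on $\Z$ with an invariant measure $\mu$ satisfying Cond.~\ref{cond:weak}. Then, for every initial law $\nu$ and every finite set $A$,
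\[
\lim_{N\to\infty}\frac1N\sum_{t<N}\|\nu P^t-\mu\|_A=0.
\]
In particular, $\mu$ is the only invariant measure.
\end{theorem}

\begin{remark}
Positivity cannot be dropped, since the identity preserves every measure. The order $\log n$ cannot be lowered either. Indeed, let $S=\{0,1\}$ and $T(a,b,c;b)=3/4$. After $t$ sweeps from the two constant configurations, the cells are i.i.d.\ with means $(1\pm2^{-t})/2$, and a majority vote on $O(4^t)$ cells tells the two cases apart.
\end{remark}

Table~\ref{table:results} collects the results. Throughout, $C,c$ denote positive constants that may change from line to line and depend only on $P$ and $\mu$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|l|l|}
\hline
One invariant measure & $d$ & Consequence & Statement\\
\hline\hline
satisfies Cond.~\ref{cond:mix} & 1 & exponential ergodicity, and conversely & Theorem~\ref{theo:main}\\
satisfies Cond.~\ref{cond:weak} & 1 & uniqueness, convergence on average & Theorem~\ref{theo:unique}\\
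is (hidden) Markov & 1 & exponential ergodicity & Corollary~\ref{cor:markov}\\
satisfies Cond.~\ref{cond:AT} & any & exponential ergodicity & Theorem~\ref{theo:dim}\\
\hline
\end{tabular}
\caption{What one invariant measure implies for a positive sweep on $\Z^d$.}\label{table:results}
\end{table}

As in~\cite{MT}, we play the loss of relative entropy due to the noise against the growth of the cone of dependence. Positive rates allow us to erase a small density of isolated cells at each step. Spatial mixing is only useful across long gaps, which such erasures almost never create. The key point is that, under Cond.~\ref{cond:mix}, erasing isolated cells destroys at least as much information as opening long gaps at a rate far above their natural frequency (Lemma~\ref{lem:holes} and Prop.~\ref{prop:local}).

\section{Positive rates and erasures}\label{sec:erase}

Lemmas~\ref{lem:energy} to~\ref{lem:gronwall} hold in any dimension. We fix an invariant measure $\mu$ and set $M=(2r+1)^d$. We call a measure \emph{smoothed} if it is of the form $\nu_0P$. In particular, $\mu$ is smoothed.

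\begin{lemma}\label{lem:energy}
There is $\ell\geq1$ such that every smoothed measure $\nu$ has full support and satisfies $\nu(X_H=y\mid X_B=z)\geq e^{-\ell|H|}$, for all disjoint finite sets $H,B$ and all patterns $y,z$.
\end{lemma}

\begin{proof}
Let $A$ be finite. Let $\bar A\supset A$ be the smallest set that contains, together with any cell of $W_k$, all the cells of $W_1\cup\dots\cup W_{k-1}$ within distance $r$ of it. This set is finite. Under $P(x,\cdot)$, the probability of a pattern on $\bar A$ is a product of transition probabilities, one for each cell, all in $[\varepsilon,1]$. Changing one symbol of the pattern affects at most $M$ factors. Sum over the symbols of $\bar A\sm A$ and integrate in $x$: two patterns on $A$ that differ at one cell have positive $\nu$-probabilities, whose ratio is at most $\varepsilon^{-M}$. This proves the case $|H|=1$ with $e^\ell=|S|\varepsilon^{-M}$. The general case follows by conditioning on one cell after another.
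\end{proof}

For a measure $\nu$, a finite set $A$ and a convex function $\Phi$ on $[0,\infty)$, we set
\[
f_A=\nu_A/\mu_A,\qquad D^\Phi_\nu(A)=\mu[\Phi(f_A)].
\]
For $A'\subset A$ we have $f_{A'}=\mu[f_A\mid X_{A'}]$, so $D_\nu^\Phi$ is nondecreasing in $A$. The choice $\Phi(z)=|z-1|/2$ gives $\|\nu-\mu\|_A$. The choice $\Phi(z)=z\log z-z+1$ gives the relative entropy $\mathrm{KL}(\nu_A\|\mu_A)$, which we denote by $D_\nu(A)$ or $D(A)$.

For a function $G$ of finite sets, we write $\nabla_HG(A)=G(A)-G(A\sm H)$ and $\nabla_i=\nabla_{\{i\}}$. By the chain rule, $\nabla_HD(A)$ is the $\nu$-average of the relative entropy between the conditional laws of $X_{A\cap H}$ given $X_{A\sm H}$ under $\nu$ and under $\mu$. Thus $0\leq\nabla_HD(A)\leq\ell|H|$, and in particular $D(A)\leq\ell|A|$.

Give the cells independent exponential clocks of rate one, and let $E_v$ be the set of cells whose clock has rung by time $v$. We think of these cells as erased.

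\begin{lemma}\label{lem:erase}
There is $s>0$ such that, for all $\nu$, all convex $\Phi$ and all finite sets $I$ and $J\supset I^{+R}$,
\[
D^\Phi_{\nu P}(I)\leq\E\, D^\Phi_\nu(J\sm E_{2s}).
\]
\end{lemma}

\begin{proof}
The update of a cell $j$ can be realized as follows. With probability $\varepsilon$ it is \emph{blind} and returns a uniform symbol. Otherwise, it uses the kernel $(T_j-\varepsilon/|S|)/(1-\varepsilon)$. Let $\omega_{ij}$, for $|i-j|\leq r$, be i.i.d.\ Bernoulli variables with parameter $\beta$, where $1-(1-\beta)^M=\varepsilon$. Declare $j$ blind if $\omega_{ij}=1$ for some $i$. These events are independent and have probability $\varepsilon$, so $P=\E P_\omega$, where $P_\omega$ is the sweep conditioned on $\omega$.

Let $E$ be the set of cells $i$ such that $\omega_{ij}=1$ for all $j\in\{i\}^{+r}$. It has the law of $E_{2s}$, where $1-e^{-2s}=\beta^M$. The initial symbol of a cell of $E$ is overwritten during the sweep, and all the updates that could read it are blind. So the marginal of $P_\omega(x,\cdot)$ on $I$ depends only on $x_{J\sm E}$. The divergence $(p,q)\mapsto\sum_y q(y)\Phi(p(y)/q(y))$ is jointly convex, and it does not increase when the same kernel is applied to $p$ and $q$. Since $\nu P=\E\,\nu P_\omega$ and $\mu=\E\,\mu P_\omega$, the lemma follows.
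\end{proof}

The constants $\ell$ and $s$ are now fixed. We will also erase whole blocks. Let $A_0$ be finite and let the sets $H_j$ be disjoint. Remove each $H_j$ at rate one, independently, and let $A_v$ be what remains of $A_0$ at time $v$. The forward equation of this finite Markov chain is
\begin{equation}\label{eq:forward}
\frac{\mathrm d}{\mathrm dv}\E\, G(A_v)=-\E\sum_j\nabla_{H_j}G(A_v).
\end{equation}

\begin{lemma}\label{lem:gronwall}
Let $\Lambda>0$ and $\zeta\geq0$. Suppose that $G(A)\leq\Lambda\sum_j\nabla_{H_j}G(A)+\zeta$ for all the sets $A$ that can be reached from $A_0$. Then $\E\,G(A_v)\leq e^{-v/\Lambda}G(A_0)+(1-e^{-v/\Lambda})\zeta$.
\end{lemma}

\begin{proof}
By~\eqref{eq:forward}, the function $v\mapsto e^{v/\Lambda}(\E\,G(A_v)-\zeta)$ is nonincreasing.
\end{proof}

\begin{definition}
A finite set $A\subset\Z$ is \emph{$(K,g)$-sparse} if it is covered by intervals $I_1,\dots,I_N$ of length at most $K$, at mutual distance greater than $g$. Its \emph{pieces} are the sets $A\cap I_j$, which we may assume to be nonempty.
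\end{definition}

A subset of a sparse set is sparse. The next lemma trades isolated erasures for long gaps. Its proof follows the interpolation used by Aizenman and Grimmett~\cite{AG} for enhancements in percolation.

\begin{lemma}\label{lem:holes}
Let $J$ be a finite interval, let $k,g\geq1$ be integers and let $\Theta>0$. Let $G$ be a nondecreasing function on the subsets of $J$ such that $\nabla_HG\leq\Theta\sum_{i\in H}\nabla_iG$ for every interval $H\subset J$ of length $g$. Then there is a random set $J'\subset J$, independent of $E_s$, such that
\[
\E\,G(J\sm E_{2s})\leq\E\,G(J'\sm E_s)
\quad\text{and}\quad
\PP\big(J'\text{ is not $(kg,g)$-sparse}\big)\leq|J|e^{-ks/\Theta}.
\]
\end{lemma}

\begin{proof}
Cut $J$ into consecutive blocks $H_j$ of length $g$ and a shorter remainder. Remove each block at rate one, independently of the clocks of the cells, and let $J_v$ be what remains of $J$ at time $v$. For $0\leq u\leq s$, put $A(u)=J_{u/\Theta}\sm E_{2s-u}$. Applying~\eqref{eq:forward} to both families of clocks gives
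\[
\frac{\mathrm d}{\mathrm du}\E\,G(A(u))
=\E\Big[\sum_i\nabla_iG(A(u))-\frac1\Theta\sum_j\nabla_{H_j}G(A(u))\Big]\geq0.
\]
This proves the first inequality for $J'=J_{s/\Theta}$. The set $J'$ is $(kg,g)$-sparse unless $k$ consecutive blocks survive, and a union bound gives the second inequality.
\end{proof}

\section{Inequalities for a mixing invariant measure}\label{sec:ineq}

\subsection{A Poincar\'e inequality on intervals}

Lemma~\ref{lem:energy} alone gives a Poincar\'e constant $e^{Cn}$ on intervals of length $n$. We improve it by bisection, a standard method for Gibbs measures~\cite{Mar}. Since $\mu$ has no Markov property, we isolate the two halves by freezing the cells around them. When Cond.~\ref{cond:mix} holds, we set $\alpha=\kappa+1$.

\begin{lemma}\label{lem:two}
Let $Y,Z$ be random variables with finitely many values. Suppose that the laws of $Y$ given any two values of $Z$ are within $1/4$ in total variation. Then every function $h$ of $(Y,Z)$ satisfies $\Var h\leq2\,\E\Var(h\mid Y)+2\,\E\Var(h\mid Z)$.
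\end{lemma}

\begin{proof}
On functions of $Z$, the operator $v\mapsto\E[\E[v\mid Y]\mid Z]$ is self-adjoint and nonnegative, and it multiplies oscillations by at most $1/4$. Its eigenvalues on centred functions are therefore at most $1/4$, so a function of $Y$ and a function of $Z$ have correlation at most $1/2$. Let $h$ be centred, and put $u=\E[h\mid Y]$, $v=\E[h\mid Z]$ and $\sigma=\E u^2+\E v^2$. Then $\sigma=\E[h(u+v)]\leq(\frac32\sigma\Var h)^{1/2}$, that is, $\sigma\leq\frac32\Var h$. Hence $\E\Var(h\mid Y)+\E\Var(h\mid Z)=2\Var h-\sigma\geq\frac12\Var h$.
\end{proof}

\begin{proposition}\label{prop:poincare}
Assume Cond.~\ref{cond:mix}. For $n\geq2$, every interval $I$ of length at most $n$, every finite set $A$ and every function $f$ of $X_A$,
\[
\mu[\Var_\mu(f\mid X_{A\sm I})]\leq e^{C(\log n)^\alpha}\sum_{i\in I}\mu[\Var_\mu(f\mid X_{A\sm\{i\}})].
\]
\end{proposition}

\begin{proof}
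Let $X^{U\to a}$ be the configuration $X$ with all the cells of $U$ set to the symbol $a$, and define
\[
\cE_U(f)=\sum_{i\in U}\sum_{a\in S}\mu\big[(f(X^{\{i\}\to a})-f(X))^2\big].
\]
Let $\gamma(n)$ be the smallest constant, not less than $1$, such that $\mu[\Var_\mu(f\mid X_B)]\leq\gamma(n)\cE_I(f)$ whenever $I$ is an interval of length at most $n$, $B$ is finite and disjoint from $I$, and $f$ is a function of $X_{I\cup B}$. If $f$ is a function of $X_A$, then Lemma~\ref{lem:energy} gives $\cE_{\{i\}}(f)\leq2e^\ell\mu[\Var_\mu(f\mid X_{A\sm\{i\}})]$. So it suffices to prove that $\log\gamma(n)\leq C(\log n)^\alpha$.

Fix $o\in S$ and write $f^U(X)=f(X^{U\to o})$. By Lemma~\ref{lem:energy}, we have $\mu[h^U]\leq e^{\ell|U|}\mu[h]$ for every function $h\geq0$ of finitely many cells. For $U\subset I$, this gives
\begin{equation}\label{eq:freeze}
\cE_{I\sm U}(f^U)\leq e^{\ell|U|}\cE_{I\sm U}(f),
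\qquad
\mu[(f-f^U)^2]\leq|U|e^{\ell|U|}\cE_U(f).
\end{equation}
For the second bound, set the cells of $U$ to $o$ one at a time and use the Cauchy--Schwarz inequality. The choice $U=I$ shows that $\gamma(n)\leq ne^{\ell n}$.

Now let $n=2^k$ with $k$ large, and let $g=\lceil(\log n)^\kappa\rceil$. Let $U$ consist of the first $g$ cells, the last $g$ cells and $g$ central cells of $I$, with $U=I$ if $|I|\leq3g$. Then $I\sm U=I_1\cup I_2$, where $I_1,I_2$ are possibly empty intervals of length at most $n/2$, and $I_1$ is at distance greater than $g$ from $I_2\cup B$. Since $2\varphi(n,g)\leq1/4$, Lemma~\ref{lem:two} applies to $(X_{I_1},X_{I_2})$ conditionally on $X_B$. Therefore
\[
\mu[\Var_\mu(f^U\mid X_B)]\leq2\sum_{j=1,2}\mu[\Var_\mu(f^U\mid X_{B\cup I_j})]
\leq2\gamma(n/2)\,\cE_{I\sm U}(f^U).
\]
We also have $\mu[\Var_\mu(f\mid X_B)]\leq2\mu[(f-f^U)^2]+2\mu[\Var_\mu(f^U\mid X_B)]$. With~\eqref{eq:freeze}, this yields
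\[
\gamma(n)\leq e^{3\ell g}\max\{6g,\,4\gamma(n/2)\}.
\]
Thus $\log\gamma(2^k)\leq\log\gamma(2^{k-1})+Ck^\kappa$ for large $k$. We conclude by summing over $k$, since $\gamma$ is nondecreasing.
\end{proof}

\subsection{From variances to divergences}

Passing from relative entropy to total variation costs a square root, which the last step of our proof cannot afford. So we also use, for $0<\delta\leq1$, the divergence $D^\delta=D_\nu^{\Phi_\delta}$ defined by
\[
\Phi_\delta(z)=(y+\delta)\log(1+y/\delta)-y,\qquad y=|z-1|.
\]
We have $\Phi_\delta(z)\leq y\log(1+y/\delta)$, and the maximum of $y-\Phi_\delta(z)$ is $(e-2)\delta\leq\delta$. Since $|f_A-1|\leq e^{\ell|A|}$, it follows that
\begin{equation}\label{eq:tv}
2\|\nu-\mu\|_A-\delta\ \leq\ D^\delta(A)\ \leq\ 2\|\nu-\mu\|_A\,\log\big(1+e^{\ell|A|}/\delta\big).
\end{equation}
Both $D$ and $D^\delta$ come from a function with $\Phi''=1/w$, where $w(z)=z$ and $w(z)=|z-1|+\delta$ respectively. In either case, let $\psi$ be a primitive of $w^{-1/2}$, and set
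\[
\cB(u,v)=\Phi(u)-\Phi(v)-\Phi'(v)(u-v)=\int_v^u\frac{u-z}{w(z)}\,\mathrm dz.
\]

\begin{lemma}\label{lem:bregman}
Let $u,v>0$, and let $w_+$ and $w_-$ be the maximum and the minimum of $w$ between $u$ and $v$. Then
\[
\tfrac1{32}(\psi(u)-\psi(v))^2\leq\cB(u,v)\leq2\big(1+\log(w_+/w_-)\big)(\psi(u)-\psi(v))^2.
\]
\end{lemma}

\begin{proof}
The segment between $u$ and $v$ splits into at most two parts on which $w$ has slope $\pm1$. In particular $w_+-w_-\leq|u-v|$. Hence
\begin{gather*}
\frac{|u-v|}{\sqrt{w_+}}\leq|\psi(u)-\psi(v)|\leq4(\sqrt{w_+}-\sqrt{w_-})\leq\frac{4|u-v|}{\sqrt{w_+}},\\
\frac{(u-v)^2}{2w_+}\leq\cB(u,v)\leq2|u-v|\log\frac{w_+}{w_-}
\leq2\Big(1+\log\frac{w_+}{w_-}\Big)\frac{(u-v)^2}{w_+}.
\end{gather*}
The last step uses $\log x\leq(1+\log x)(1-1/x)$ for $x\geq1$. Comparing the two lines gives the result.
\end{proof}

\begin{proposition}\label{prop:local}
Assume Cond.~\ref{cond:mix}. There is $C_0$ such that the following holds with $\Gamma(n)=\exp(C_0(\log n)^\alpha)$. For $n\geq2$, every smoothed $\nu$, every interval $I$ of length at most $n$, every finite set $A$ and every $\delta\in(0,1]$,
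\[
\nabla_ID(A)\leq\Gamma(n)\sum_{i\in I}\nabla_iD(A),
\qquad
\nabla_ID^\delta(A)\leq\Gamma(n)\big(1+\log(1/\delta)\big)\sum_{i\in I}\nabla_iD^\delta(A).
\]
\end{proposition}

\begin{proof}
Let $G$ stand for $D^\delta$ or $D$, with the convention $\delta=1$ in the second case. For every set $H$, we have $\nabla_HG(A)=\mu[\cB(f_A,f_{A\sm H})]$. The lower bound of Lemma~\ref{lem:bregman} gives
\[
\mu[\Var_\mu(\psi(f_A)\mid X_{A\sm\{i\}})]\leq\mu\big[(\psi(f_A)-\psi(f_{A\sm\{i\}}))^2\big]\leq32\,\nabla_iG(A).
\]
Now condition on $X_{A\sm I}$. By Lemma~\ref{lem:energy}, the ratio $f_A/f_{A\sm I}$ lies in $[e^{-\ell n},e^{\ell n}]$. Moreover, $\delta\max(1,z)\leq|z-1|+\delta\leq2\max(1,z)$ for $z\geq0$. So in both cases, $w$ varies by a factor at most $2e^{2\ell n}/\delta$ on the segment spanned by the possible values of $f_A$. Choose $v$ in this segment such that $\psi(v)=\mu[\psi(f_A)\mid X_{A\sm I}]$. We have $\mu[\cB(f_A,v)]-\mu[\cB(f_A,f_{A\sm I})]=\mu[\cB(f_{A\sm I},v)]\geq0$, whence
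\[
\nabla_IG(A)\leq\mu[\cB(f_A,v)]
\leq2\big(1+2\ell n+\log(2/\delta)\big)\,\mu[\Var_\mu(\psi(f_A)\mid X_{A\sm I})].
\]
It remains to apply Prop.~\ref{prop:poincare} to $\psi(f_A)$.
\end{proof}

\subsection{Relative entropy of a sparse set}

Under $\mu$, the pieces of a sparse set are almost independent. This leads to a tensorization inequality in the spirit of~\cite{Marton}, here with an additive error. No condition on $\varphi$ is needed.

\begin{lemma}\label{lem:sparse}
Let $\nu$ be smoothed, and let $A$ be $(K,g)$-sparse, with pieces $A_j=A\cap I_j$ for $1\leq j\leq N$. For each $j$, let $B_j\supset A_1\cup\dots\cup A_{j-1}$ be a finite set at distance greater than $g$ from $I_j$. Then
\[
D(A)\leq64\ell K\sum_{j=1}^N\big(D(A_j\cup B_j)-D(B_j)+3\varphi(K,g)\big).
\]
\end{lemma}

\begin{proof}
We use the Hellinger distance, $h^2(p,q)=\sum_y(\sqrt{p(y)}-\sqrt{q(y)})^2$. Recall that $h$ is a metric, that $h^2$ is convex, and that $h^2$ is bounded both by $\mathrm{KL}(p\|q)$ and by twice the total variation distance.

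Let $p_j,q_j$ be the laws of $X_{A_j}$ given $X_{A_1\cup\dots\cup A_{j-1}}$ under $\nu$ and $\mu$. Let $p'_j,q'_j$ be the corresponding laws given $X_{B_j}$. Since $p_j/q_j\in[e^{-\ell K},e^{\ell K}]$, Lemma~\ref{lem:bregman} with $\psi(z)=2\sqrt z$ and $v=1$ gives $\mathrm{KL}(p_j\|q_j)\leq16\ell K\,h^2(p_j,q_j)$. By the chain rule,
\[
D(A)\leq16\ell K\sum_j\nu[h^2(p_j,q_j)].
\]
Both $q_j$ and $q'_j$ are within $\varphi=\varphi(K,g)$ of $\mu_{A_j}$ in total variation, and $p_j$ is a conditional average of $p_j'$ under $\nu$. Therefore
\[
\nu[h^2(p_j,q_j)]\leq2\nu[h^2(p_j,\mu_{A_j})]+4\varphi
\leq2\nu[h^2(p'_j,\mu_{A_j})]+4\varphi
\leq4\nu[h^2(p'_j,q'_j)]+12\varphi.
\]
Finally, $\nu[h^2(p_j',q_j')]\leq\nu[\mathrm{KL}(p'_j\|q'_j)]=D(A_j\cup B_j)-D(B_j)$.
\end{proof}

\section{Mixing invariant measures and ergodicity}\label{sec:ergo}

\subsection{From time to space}

We begin with the easy implications of Theorem~\ref{theo:main}. To couple two trajectories on $I$ at time $t+t'$, couple them optimally on $I^{+Rt'}$ at time $t$, and try again in case of failure. This gives $\Delta(t+t',n)\leq\Delta(t,n+2Rt')\Delta(t',n)$, and by induction
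\begin{equation}\label{eq:submult}
\Delta(jt,n)\leq\Delta(t,n+2Rjt)^j\qquad(j\geq1).
\end{equation}
Next, let $\mu=\mu P^t$ be invariant, and let $B$ be at distance greater than $2Rt$ from $I$. By~\eqref{eq:indep}, the law of $X_I$ given $X_B$ is a mixture of the marginals on $I$ of the measures $P^t(x,\cdot)$. So is $\mu_I$, and therefore (compare~\cite[Prop.~2.1]{MST})
\begin{equation}\label{eq:timespace}
\varphi(n,2Rt)\leq\Delta(t,n).
\end{equation}
This proves (i)$\Rightarrow$(iii). The implications (iii)$\Rightarrow$(iv) and (i)$\Rightarrow$(ii) are immediate, and so is the last sentence of the theorem under (i).

Under (ii), take $t=\tau(2n)$ and $j=\lceil\log_2n\rceil$. For large $n$ we have $2Rjt\leq(\log n)^{\kappa'+2}\leq n$. Then \eqref{eq:submult} and \eqref{eq:timespace} give $\varphi(n,2Rjt)\leq2^{-j}\leq1/n$, which proves (iv).

It remains to prove (iv)$\Rightarrow$(i). In the next two subsections, $\mu$ satisfies Cond.~\ref{cond:mix}.

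\subsection{A first bound on the mixing time}

\begin{proposition}\label{prop:first}
For all large $n$, we have $\tau(n)\leq\exp\big(C(\log\log n)^{\alpha^2}\big)$.
\end{proposition}

\begin{proof}
Set
\[
g=\lceil(4\log n)^\kappa\rceil,\qquad k=\lceil5\Gamma(g)(\log n)/s\rceil,\qquad K=kg,\qquad\Lambda=64\ell K\,\Gamma(K).
\]
Then $\log K\leq C(\log\log n)^\alpha$ and $\log\Lambda\leq C(\log\log n)^{\alpha^2}$. In particular $K\leq n$ for large $n$, and Cond.~\ref{cond:mix} applied to $n^4$ gives $\varphi(K,g)\leq n^{-4}$.

Let $\nu$ be smoothed, let $J$ be an interval of length at most $2n$, and let $A\subset J$ be $(K,g)$-sparse. Lemma~\ref{lem:sparse} with $B_j=A\sm I_j$, followed by Prop.~\ref{prop:local}, gives for large $n$
\[
D(A)\leq64\ell K\sum_j\nabla_{I_j}D(A)+384\ell Kn^{-3}\leq\Lambda\sum_i\nabla_iD(A)+\frac1n.
\]
The same bound holds for the subsets of $A$. By Lemma~\ref{lem:gronwall}, we get $\E\,D(A\sm E_s)\leq e^{-s/\Lambda}D(J)+1/n$.

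Apply Lemma~\ref{lem:holes} to $D$ with $\Theta=\Gamma(g)$. The set $J'$ fails to be $(K,g)$-sparse with probability at most $2n^{-4}$, and $D(J)\leq2\ell n$. Together with Lemma~\ref{lem:erase}, this shows that, whenever $I^{+R}\subset J$,
\[
D_{\nu P}(I)\leq\E\,D_\nu(J'\sm E_s)\leq e^{-s/\Lambda}D_\nu(J)+\frac2n.
\]
Let $t=\lceil2\Lambda(\log n)/s\rceil$, so that $2Rt\leq n$ for large $n$. We iterate the last inequality $t$ times, starting from the smoothed measure $P(x,\cdot)$. For every interval $I$ of length at most $n$,
\[
D_{P^{t+1}(x,\cdot)}(I)\leq2\ell n\cdot n^{-2}+2t/n.
\]
The right-hand side tends to zero and does not depend on $x$ or $I$. Pinsker's inequality then gives $\tau(n)\leq t+1$ for large $n$.
\end{proof}

\subsection{The exponential rate}

We now show that windows of a moderate size control all the others, with a bound that is linear in the total variation distance.

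\begin{proposition}\label{prop:glue}
There is $C_1$ such that, with $K(t)=\lceil\exp(C_1(\log t)^\alpha)\rceil$ and $\rho(t)=\Delta(t,K(t))+e^{-t}$,
\[
\Delta(t+1,n)\leq Cn^2t\,\rho(t)\qquad\text{for all $t\geq2$ and $n\geq1$.}
\]
\end{proposition}

\begin{proof}
Let $I$ be an interval of length at most $n$, and set $J=I^{+R}$, $\nu=P^t(x,\cdot)$ and $\delta=e^{-t}$. By Prop.~\ref{prop:local}, Lemma~\ref{lem:holes} applies to $D^\delta$ with
\[
g=2Rt,\qquad\Theta=(1+t)\Gamma(g),\qquad k=\lceil t\Theta/s\rceil.
\]
If $C_1$ is large enough, then $kg\leq K(t)$ for all $t\geq2$. So $J'$ is $(K(t),g)$-sparse, except with probability at most $|J|e^{-t}$.

By~\eqref{eq:indep}, the pieces of such a sparse set $A$ are independent under every measure $P^t(x',\cdot)$. Any two of these measures are therefore within $|J|\Delta(t,K(t))$ on $A$. As $\mu$ is a mixture of them, the same bound holds for $\|\nu-\mu\|_A$. Hence $\E\|\nu-\mu\|_{J'}\leq|J|\rho(t)$. Using Lemma~\ref{lem:erase}, Lemma~\ref{lem:holes} and both sides of~\eqref{eq:tv}, we obtain
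\begin{align*}
2\|\nu P-\mu\|_I&\leq2\,\E\|\nu-\mu\|_{J\sm E_{2s}}
\leq\delta+\E\,D^\delta(J\sm E_{2s})\\
&\leq\delta+\E\,D^\delta(J')
\leq\delta+2(\ell|J|+t+1)\,|J|\,\rho(t).
\end{align*}
Since $|J|\leq n+2R$ and $\delta\leq\rho(t)$, the result follows.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{theo:main}]
We use a doubling argument, of the kind known for attractive systems~\cite{AH,Louis}. Let $t\geq2$, $t'=2t+2$ and $n'=K(t')+2Rt'$. By~\eqref{eq:submult} and Prop.~\ref{prop:glue},
\[
\Delta(t',K(t'))\leq\Delta(t+1,n')^2\leq\big(C(n')^2t\,\rho(t)\big)^2.
\]
Moreover, $e^{-t'}\leq\rho(t)^2$ and $\log n'\leq C(\log t)^\alpha$. So there is $C_2$ such that
\[
\rho(2t+2)\leq\exp\big(C_2(\log t)^\alpha\big)\rho(t)^2\qquad(t\geq2).
\]
Given $t_0\geq2$, define $t_{k+1}=2t_k+2$ and $u_k=-\log\rho(t_k)$. We have $t_k\leq2^{k+1}t_0\leq t_0^{k+2}$. Thus, for all $k$,
\begin{equation}\label{eq:double}
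2^{-k}u_k\geq u_0-C_2\sum_{j\geq0}2^{-j-1}(\log t_j)^\alpha\geq u_0-C_3(\log t_0)^\alpha,
\end{equation}
where $C_3$ does not depend on $t_0$.

We now choose $t_0$. The integer $n_0=K(t_0)+2Rt_0$ satisfies $\log\log n_0=O(\log\log t_0)$, so Prop.~\ref{prop:first} gives $\tau(n_0)\leq\sqrt{t_0}$ for large $t_0$. By~\eqref{eq:submult}, it follows that $\rho(t_0)\leq2^{-\lfloor\sqrt{t_0}\rfloor}+e^{-t_0}$. We can therefore fix $t_0$ such that the right-hand side of~\eqref{eq:double} is at least~$1$. Then $\rho(t_k)\leq\exp(-2^k)\leq e^{-ct_k}$ for all $k$.

For $t>t_0$, take $k$ with $t_k<t\leq t_{k+1}\leq3t_k$. Prop.~\ref{prop:glue} gives
\[
\Delta(t,n)\leq\Delta(t_k+1,n)\leq Cn^2te^{-ct/3}.
\]
Since $\Delta\leq\sqrt\Delta$, we get $\Delta(t,n)\leq Cne^{-ct}$ for all $t$ and $n$, with new constants.

Finally, let $A$ be any finite set, and cut it wherever two consecutive cells are at distance greater than $2Rt$. Each part $A'$ lies in an interval of length at most $(2Rt+1)|A'|$, and the parts are independent by~\eqref{eq:indep}. So $\|P^t(x,\cdot)-P^t(x',\cdot)\|_A\leq C(2Rt+1)|A|e^{-ct}$. Integrating $x$ under $\nu$ and $x'$ under $\mu$ proves (i).
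\end{proof}

\subsection{Mixing without a rate}

\begin{proof}[Proof of Theorem~\ref{theo:unique}]
We first show that the entropy per cell tends to zero. We then use, as Holley and Stroock do~\cite{HS}, that entropy can enter an interval only through its ends.

Put $\nu_t=\nu P^t$ and $h_t=\limsup_nD_{\nu_t}([-n,n])/(2n)$, so that $h_t\leq\ell$. Fix integers $K,g\geq1$, and set
\[
\zeta=2\ell g/K+192\ell\,\varphi(K,g),\qquad q=(1-e^{-2s})^{K+2g}.
\]
We call \emph{block} an interval of length $K+2g$, and \emph{core} its $K$ central cells. A block is contained in $E_{2s}$ with probability $q$.

$\bullet$ Let $t\geq1$ and $D=D_{\nu_t}$. Let $J$ be an interval partitioned into blocks $H_j$, and let $A$ be a union of some of them. Removing the cells outside the cores lowers $D(A)$ by at most $2g\ell|J|/K$. We apply Lemma~\ref{lem:sparse} to the cores, with $B_j=A\sm H_j$, and get
\[
D(A)\leq64\ell K\sum_j\nabla_{H_j}D(A)+\zeta|J|.
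\]
The blocks contained in $E_{2s}$ are distributed as those removed at rate one up to the time $v$ such that $1-e^{-v}=q$. By Lemma~\ref{lem:gronwall}, $\E\,D(J\sm E_{2s})\leq\theta D(J)+(1-\theta)\zeta|J|$, where $\theta=e^{-v/(64\ell K)}<1$. Lemma~\ref{lem:erase} now gives $h_{t+1}\leq\theta h_t+(1-\theta)\zeta$, so that $\limsup_t h_t\leq\zeta$. By Cond.~\ref{cond:weak}, we conclude that $h_t\to0$.

$\bullet$ Let $H$ be a block with core $I$. Fix $t_0,N\geq1$, and put $J_t=H^{+R(t_0+N-t)}$ and $z_t=\nabla_HD_{\nu_t}(J_t)$ for $t_0\leq t\leq t_0+N$. By Lemma~\ref{lem:erase}, $D_{\nu_{t+1}}(J_{t+1})\leq D_{\nu_t}(J_t)-qz_t$ for $t<t_0+N$. Hence, as $N\to\infty$,
\[
q\sum_{t=t_0}^{t_0+N-1}z_t\leq D_{\nu_{t_0}}(J_{t_0})\leq2RN\,(h_{t_0}+o(1)).
\]
Conditioning on $X_{J_t\sm H}$ and using Pinsker's inequality, we have $\|\nu_t-\mu\|_I\leq\varphi(K,g)+\sqrt{z_t/2}$. By concavity of the square root,
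\[
\limsup_{N\to\infty}\frac1N\sum_{t<N}\|\nu_t-\mu\|_I\leq\varphi(K,g)+\sqrt{Rh_{t_0}/q}.
\]
Let $t_0\to\infty$. By Cond.~\ref{cond:weak}, we can then choose $K,g$ with $K$ arbitrarily large and $\varphi(K,g)$ arbitrarily small, and place $I$ so that it contains any given finite set.
\end{proof}

\section{Invariant Markov chains on the zigzag}\label{sec:markov}

\subsection{Ergodicity}

We call a measure \emph{hidden Markov} if it has the following form: for some integers $k\geq1$ and $k'\geq0$, the block $X_{[ki,ki+k)}$ is a fixed function of $(Z_{i-k'},\dots,Z_{i+k'})$, where $Z$ is a stationary, irreducible and aperiodic Markov chain on a finite set. This class contains the Gibbs measures of all shift-invariant, finite-valued interactions of finite range.

\begin{corollary}\label{cor:markov}
A positive sweep on $\Z$ that preserves a hidden Markov measure, or a finitely dependent measure, is exponentially ergodic.
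\end{corollary}

\begin{proof}
For a finitely dependent measure, $\varphi(\cdot,g)=0$ for large $g$. In the hidden Markov case, let $Q$ be the transition matrix of $Z$ and $p$ its stationary law, so that $Q^g(y,z)/p(z)=1+O(e^{-cg})$. Condition $Z$ on its values outside $(i-g,j+g)$, with $Z_{i-g}=y$ and $Z_{j+g}=y'$. With respect to its unconditional law, $Z_{[i,j]}$ then has density
\[
\frac{Q^g(y,z_i)\,Q^g(z_j,y')}{p(z_i)\,Q^{j-i+2g}(y,y')}=1+O(e^{-cg}).
\]
Thus $\varphi(n,g)\leq Ce^{-cg}$. In both cases, Theorem~\ref{theo:main} applies.
\end{proof}

\subsection{Recognizing the kernels}

We return to a PCA with memory two and positive kernel $T$. Let $F,B$ be commuting stochastic matrices on $S$. In the $(F,B)$-HZMC (horizontal zigzag Markov chain), the zigzag is a Markov chain read from left to right, which uses $F$ on the steps from time $t$ to time $t+1$ and $B$ on the steps back. Its marginal at each cell is a stationary law common to $F$ and $B$. By a lemma of Casse~\cite{Casse}, recalled in~\cite[Section~4.1]{CM}, this law is invariant under each time step if and only if
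\begin{equation}\label{eq:hzmc}
F(a;d)B(d;c)=\sum_{b\in S}B(a;b)F(b;c)\,T(a,b,c;d)\qquad\text{for all }a,c,d\in S.
\end{equation}
In that case $F$ and $B$ are positive, by Lemma~\ref{lem:energy}.

The problem is to decide from $T$ alone whether such $F$ and $B$ exist. It was solved in~\cite{Casse} for $|S|=2$ and for $F=B$, and the other cases are stated as open in~\cite{CM}. We recover the only possible candidate by running the PCA on a ring of four cells. Zigzag chains on rings were studied, for memory one, in~\cite{CMk}.

Consider the Markov chain on $S^4$ that jumps from $(a,d,c,e)$ to $(d,c',e,a')$ with probability $T(d,c,e;c')\,T(e,a,d;a')$. Its two-step transition matrix is positive. So it has a unique stationary law $\pi$, which is positive and is a rational function of $T$. Fix $o\in S$ and set
\[
F_0(a;d)=\pi(a,d,o,o),\qquad
B_0(d;c)=\frac{\pi(o,d,c,o)}{\pi(o,d,o,o)\,\pi(o,o,c,o)},\qquad
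\chi(c)=\frac{(B_0F_0)(o;c)}{(F_0B_0)(o;c)}.
\]

\begin{cond}\label{cond:hzmc}
For all $a,c,d\in S$,
\[
\chi(c)\,F_0(a;d)B_0(d;c)=\chi(a)\sum_{b\in S}B_0(a;b)F_0(b;c)\,T(a,b,c;d).
\]
\end{cond}

\begin{theorem}\label{theo:hzmc}
A positive-rates PCA with memory two, on any finite alphabet, has an invariant HZMC if and only if Cond.~\ref{cond:hzmc} holds. In that case, it is exponentially ergodic.
\end{theorem}

\begin{proof}
$\bullet$ Suppose that $(F,B)$ satisfies~\eqref{eq:hzmc}. Applying~\eqref{eq:hzmc} once to the sum over $c$ and once to the sum over $a$, we see that the weight $F(a;d)B(d;c)F(c;e)B(e;a)$ is stationary for the chain on $S^4$. So it is proportional to $\pi(a,d,c,e)$. With $u(a)=B(o;a)$ and $v(d)=B(d;o)$, we get, up to constant factors,
\[
F_0(a;d)\propto u(a)F(a;d)v(d),\qquad B_0(d;c)\propto\frac{B(d;c)}{v(d)u(c)}.
\]
Hence there is $z>0$ such that
\[
F_0(a;d)B_0(d;c)=z\,\frac{u(a)}{u(c)}F(a;d)B(d;c),\qquad
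B_0(a;b)F_0(b;c)=z\,\frac{v(c)}{v(a)}B(a;b)F(b;c).
\]
Since $FB=BF$, it follows that $\chi(c)\propto u(c)v(c)$. Thus Cond.~\ref{cond:hzmc} is~\eqref{eq:hzmc} multiplied by a constant times $u(a)v(c)$.

$\bullet$ Conversely, under Cond.~\ref{cond:hzmc}, the positive matrices $F_1(a;d)=F_0(a;d)/\chi(a)$ and $B_1(d;c)=B_0(d;c)\chi(c)$ satisfy~\eqref{eq:hzmc}. Summing over $d$ shows that they commute. Let $w$ be a positive right eigenvector of $F_1$, with eigenvalue $\lambda$. Then $B_1w$ is another one, so $B_1w=\lambda'w$ by the Perron--Frobenius theorem. The matrices
\[
F(a;d)=\frac{F_1(a;d)\,w(d)}{\lambda\,w(a)},\qquad B(d;c)=\frac{B_1(d;c)\,w(c)}{\lambda'\,w(d)}
\]
are stochastic, commute, and satisfy~\eqref{eq:hzmc}.

Finally, under the $(F,B)$-HZMC, the pairs $(X_{2i},X_{2i+1})$ form a stationary Markov chain with positive transitions. So Corollary~\ref{cor:markov} applies.
\end{proof}

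\section{Extension to higher dimensions}\label{sec:dim}

For $d\geq2$, a bounded gap no longer disconnects the lattice, but Lemmas~\ref{lem:erase} and~\ref{lem:gronwall} still give a criterion. Write $\Ent_\mu f=\mu[f\log f]-\mu[f]\log\mu[f]$, and use the same notation for conditional laws. The following property is known as approximate tensorization of entropy.

\begin{cond}\label{cond:AT}
There is $\Lambda>0$ such that every function $f\geq0$ of finitely many cells satisfies
\[
\Ent_\mu f\leq\Lambda\sum_{i\in\Z^d}\mu\big[\Ent_\mu(f\mid X_{\Z^d\sm\{i\}})\big].
\]
\end{cond}

\begin{theorem}\label{theo:dim}
A positive sweep on $\Z^d$ with an invariant measure satisfying Cond.~\ref{cond:AT} is exponentially ergodic.
\end{theorem}

\begin{proof}
Apply Cond.~\ref{cond:AT} to $f=f_A$. The terms with $i\notin A$ vanish. For $i\in A$, Jensen's inequality gives
\[
\mu[\Ent_\mu(f_A\mid X_{\Z^d\sm\{i\}})]\leq\mu[\Ent_\mu(f_A\mid X_{A\sm\{i\}})]=\nabla_iD(A).
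\]
So $D(A)\leq\Lambda\sum_i\nabla_iD(A)$ for every $\nu$ and every finite $A$. By Lemmas~\ref{lem:erase} and~\ref{lem:gronwall}, we have $D_{\nu P}(A)\leq e^{-2s/\Lambda}D_\nu(A^{+R})$. Iterating gives $D_{\nu P^t}(A)\leq e^{-2st/\Lambda}\ell|A|(2Rt+1)^d$, and we conclude by Pinsker's inequality.
\end{proof}

Product measures satisfy Cond.~\ref{cond:AT} with $\Lambda=1$, and the proof then recovers~\cite[Theorem~1]{MT}. For Gibbs measures of finite-range interactions, Cond.~\ref{cond:AT} is a form of the logarithmic Sobolev inequality (see~\cite[Section~1]{CP}). It holds under strong spatial mixing~\cite{SZ,MO} and, for $d=2$, under weak spatial mixing~\cite{MOS}. The question of~\cite{MT} therefore has a positive answer for PCA in these regimes as well.

\begin{remark}
Two questions are not settled here. We do not know whether spatial mixing of an invariant measure suffices for exponential ergodicity when $d\geq2$, without further hypotheses. Nor do we know whether the convergence in Theorem~\ref{theo:unique} holds without averaging in time.
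\end{remark}

\end{document}
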